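# Complex Retarded Time and Exact Spinning Photon Rockets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Einstein's equations with null radiation have exact solutions for a spinning source in arbitrary motion. The solutions are algebraically special, twisting, and smooth over the whole sphere of ray directions on any prescribed compact interval of retarded time. Every Kinnersley rocket can be given a small spin. No slowness of its motion is assumed, and a strictly positive radiation density stays positive. In a second regime, every regular complex world line generates an exact solution with finite spin and small mass. The solutions leave the Kerr–Schild class: the accelerated rockets constructed here emit gravitational waves at first order in the spin. The proof reduces the field equations to one degenerate fourth-order equation for the imaginary part of the complex retarded time, and solves it by the Nash–Moser method.

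PACS numbers: 04.20.Jb, 04.20.Ex, 04.30.-w

## I. Introduction

Kinnersley's photon rocket [1] is an exact solution for a nonrotating mass on an arbitrary timelike world line, driven by the null radiation that it emits. The Kerr congruence is generated by a straight complex world line [2]. It is therefore natural to seek a spinning rocket by bending that line.

Burinskii and Kerr [3] carried out this construction in the Kerr–Schild formalism and obtained complex metrics. Burinskii [4] then proposed real Kerr–Schild solutions for an arbitrary complex world line and mass function. That proposal requires a real retarded time to be constant on the left null planes, which is impossible in the presence of twist (Sec. II C). His later paper [5] lists accelerating Kerr–Schild solutions as unknown.

Other approaches give partial answers. The radiating Kerr metric of Kramer and of Vaidya and Patel [6], Herlt's solutions [7] and Ivanov's extensions [8] have special symmetry or special time dependence. Hogan [9] combined spin with arbitrary rectilinear acceleration, but his matter resembles null radiation only asymptotically. Kozameh, Newman, Santiago-Santiago and Silva-Ortigoza [10] studied twisting type II fields with a complex world line in a truncated slow-motion expansion. I know of no earlier existence theorem for arbitrary motion.

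Here the complex retarded time is kept and the Kerr–Schild ansatz is dropped. The congruence is allowed to respond to the mass, and the mass function is allowed to be complex. One real equation remains. It loses derivatives, and its character changes where the twist vanishes, as on the Kerr equator. The main work is to solve it on the whole sphere in spite of this.

Section II gives the reduction and Sec. III states the existence theorem. Section IV applies it to three classes of sources. Appendix A collects the basic relations, and Appendix B contains the proof.

## II. Twisting null radiation and the complex retarded time

### A. The metric

We use the standard form of expanding algebraically special fields with aligned null radiation ([11], Chs. 29 and 30). Let $P>0$, $L$ and $\mathcal M$ be functions of $(u,\zeta,\bar\zeta)$, with $L$ and $\mathcal M$ complex. Put $\partial=\partial_\zeta-L\partial_u$ and $k=du+L\,d\zeta+\bar L\,d\bar\zeta$. The metric is

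$$
g=\frac{2(r^2+\Sigma^2)}{P^2}\,d\zeta\,d\bar\zeta-2k\,(dr+W\,d\zeta+\bar W\,d\bar\zeta+Hk),\tag{1}
$$

where

$$
\Sigma=P^2\,\mathrm{Im}\,\bar\partial L,\qquad W=-(r+i\Sigma)L_u+i\,\partial\Sigma,
$$

$$
H=P^2\,\mathrm{Re}\,\partial(\bar\partial\ln P-\bar L_u)-r(\ln P)_u-\mathrm{Re}\,\frac{\mathcal M}{r+i\Sigma}.
$$

Let $U$ be real with $U_u=P$. If

$$
(\partial-3L_u)\mathcal M=0,\qquad \mathrm{Im}\,\mathcal M=P^3\,\mathrm{Im}\,\partial^2\bar\partial^2U,\tag{2}
$$

then $R_{\mu\nu}=2n\,k_\mu k_\nu/(r^2+\Sigma^2)$, with the real density

$$
n=P^3\big(\partial^2\bar\partial^2U-P^{-3}\mathcal M\big)_u-P^2\,|(\partial^2U)_u|^2 .\tag{3}
$$

The lines along which only $r$ varies form a geodesic, shear-free, repeated principal null congruence with twist $\Sigma$.

### B. Reduction to one real equation

Let $\zeta$ be a stereographic coordinate on the unit sphere, $P_0=1+\zeta\bar\zeta/2$, and let $\eth_0$ be the usual edth operator (Appendix A). Choose a real constant $\mu$ and real functions $V,\sigma$ on $I\times S^2$, where $I$ is an interval and $v=V_u>0$. Define the complex retarded time and its associated operator by

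$$
\tau=u+i\sigma,\qquad A=\frac{\eth_0\tau}{\tau_u},\qquad \eth=\eth_0-A\,\partial_u .\tag{4}
$$

Thus $\eth\tau=0$. Set

$$
L=A/P_0,\qquad U=P_0V,\qquad \mathcal M=\mu\,\tau_u^3 .
$$

This is Stephani's potential representation of the mass (see [8]), and it solves the first equation (2) identically. Write

$$
\omega=\mathrm{Im}\,\bar\eth A=\Sigma/v^2,\qquad S=\eth^2V .
$$

By (A1), the second equation (2) becomes

$$
\mathcal F(V,\mu,\sigma):=-v\,\mathrm{Im}\big(\bar\eth^2S+\mu v^{-3}\tau_u^3\big)=0,\tag{5}
$$

and the density is

$$
n=v^3\big(\eth^2\bar S-\mu v^{-3}\tau_u^3\big)_u-v^2|S_u|^2 .\tag{6}
$$

A smooth solution of (5) on $I\times S^2$ gives an exact null radiation metric that is smooth except at $r=\Sigma=0$. In particular, it has no singular rays. The function $V$ is the Bondi time, $S$ is the Bondi shear and $S_u/v$ is the gravitational news [10].

### C. Complex world lines and the real slice

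Let $l=(1,\mathbf n)$, where $\mathbf n\in S^2$, and use the signature $(-+++)$. For a holomorphic world line $z(\tau)$ put $G(\tau,\mathbf n)=-z(\tau)\cdot l$. Its real rays are selected by

$$
\mathrm{Im}\,G(u+i\sigma_0,\mathbf n)=0 .\tag{7}
$$

Call the line **regular over $I$** if (7) has a real analytic solution $\sigma_0$ near $I\times S^2$, with $\mathrm{Re}\,G_\tau>0$, whose twist is nondegenerate:

$$
\omega^2+|\eth\omega|^2>0\quad\text{on } I\times S^2 .\tag{8}
$$

The twist may vanish, but it must do so transversally, as it does for Kerr.

For a regular line, $V=G(\tau,\mathbf n)$ is real and $v=|\tau_u|^2\,\mathrm{Re}\,G_\tau>0$. Since $\eth\tau=0$ and $\eth_0^2l=0$, we have $S=0$. Hence $(V,0,\sigma_0)$ solves (5). It represents Minkowski space with the congruence generated by $z$ [2,10].

The difficulty with the real slice in [4] can now be seen directly. There the real retarded time and the real mass are required to be constant on the left null planes, so they are annihilated by $\eth$. A real function annihilated by $\eth$ is also annihilated by $\bar\eth$, and hence by

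$$
[\bar\eth,\eth]=-2i\omega\,\partial_u .
$$

It is therefore constant wherever the twist is nonzero. The complex time $\tau$ escapes this argument, but then $\mathcal M$ is generally complex. Equation (5) shows that its imaginary part must be balanced by a nonzero shear $S$.

## III. The existence theorem and the linearized equation

### A. The theorem

Throughout, $I$ is a compact interval, and $O(\epsilon^N)$ is understood in every $C^j$ norm on $I\times S^2$.

**Theorem.** *Let $(V_\epsilon,\mu_\epsilon,\rho_\epsilon)$ be a smooth family of data on $I\times S^2$, with $\partial_uV_\epsilon>0$ and*

$$
\mathcal F(V_\epsilon,\mu_\epsilon,\rho_\epsilon)=O(\epsilon^N),\qquad N\ge1 .
$$

*Assume one of the following:*

*(a) $\rho_0=0$ and $\mu_0>0$;*

*(b) $V_0$ and $\rho_0$ are real analytic near $I\times S^2$, and the twist of $\rho_0$ satisfies (8).*

*Then for all sufficiently small $|\epsilon|$ there is a smooth family*

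$$
\sigma_\epsilon=\rho_\epsilon+O(\epsilon^N)
$$

*with $\mathcal F(V_\epsilon,\mu_\epsilon,\sigma_\epsilon)=0$ on $I\times S^2$.*

The proof is given in Appendix B. The function $V_\epsilon$, which carries the prescribed motion, is not changed. In case (a), nothing is assumed about the zeros of the twist that develops.

### B. The linearized operator

Vary $\sigma$ by a real function $f$, keeping $V$ and $\mu$ fixed, and put $\phi=f/\tau_u$. From $\eth\tau=0$ one finds

$$
\delta A=i(\eth+A_u)\phi .
$$

Together with (A2), this shows that $\delta-i\phi\,\partial_u$ commutes with $\eth$. Likewise $\delta+i\bar\phi\,\partial_u$ commutes with $\bar\eth$. Consequently

$$
\delta S=-i\,\eth^2(v\phi)+i\phi S_u,\qquad
\delta(\bar\eth^2S)=\bar\eth^2(\delta S+i\bar\phi S_u)-i\bar\phi\,(\bar\eth^2S)_u .\tag{9}
$$

The linearization of (5) is therefore

$$
\mathcal F'f=v\,\mathrm{Re}\Big\{\bar\eth^2\big[\eth^2(v\phi)-(\phi+\bar\phi)S_u\big]+\bar\phi\,(\bar\eth^2S)_u\Big\}-w f_u,\tag{10}
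$$

where $w=3\mu v^{-2}(1-\sigma_u^2)$.

Call an operator on real functions **horizontal** if it has the form

$$
\mathcal Pf=\mathrm{Re}\sum_{p,q\le2}\bar\eth^{\,q}\big(c_{qp}\,\eth^pf\big),\tag{11}
$$

with smooth coefficients of the appropriate spin weights. Then $\mathcal F'=\mathcal P-w\partial_u$, with $c_{22}=v^2/\tau_u$. In particular,

$$
\mathrm{Re}\,c_{22}=v^2/|\tau_u|^2>0 .
$$

The operator is not elliptic, because $\eth$ and $\bar\eth$ span only two of the three directions. In case (a) the missing direction is controlled by the mass term. In case (b) it is controlled by the twist.

## IV. Solution of the field equations

### A. Arbitrary motion with positive energy density

Let $z(t)$, $0\le t\le T$, be any smooth future-directed timelike world line parametrized by proper time. Let $m(t)>0$ be any smooth mass function. Work in the rest frame of $z'(T)$, choose any spatial axis, and let $\theta$ be the polar angle about it.

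**Corollary 1.** *For all sufficiently small $|a|$ there is an exact solution $g_a$ of the form (1), smooth on the whole sphere for $0\le t\le T$, with the following properties.*

1. *It depends smoothly on $a$, and $g_0$ is Kinnersley's rocket with world line $z$ and mass $m$.*
2. *At $t=T$ its twist, in the normalization of proper time, is the Kerr twist $-a\cos\theta+O(a^2)$.*
3. *If $m'<-3m|z''|$ on $[0,T]$, its radiation density is strictly positive.*
4. *If $z''\not\equiv0$, its gravitational news is nonzero at first order in $a$.*

*Proof.* Put

$$
du=m^{1/3}dt,\qquad \mu=1,\qquad V=-z\cdot l,\qquad v=-m^{-1/3}\,z'\cdot l .
$$

For $\sigma=0$ we have $S=0$, and (1) is Kinnersley's metric with radial coordinate $m^{1/3}r$. Its density is

$$
n_0=\frac{3v_u}{v}=m^{-4/3}\Big(-m'+3m\,\frac{z''\cdot l}{z'\cdot l}\Big).\tag{12}
$$

By (10), the linearized equation at this solution is

$$
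3\,\partial_u\sigma_1=v^3\,\bar\eth_0^2\eth_0^2(v\sigma_1).\tag{13}
$$

It is parabolic toward the past, as for the odd algebraically special modes of Schwarzschild [12]. It therefore has a unique smooth solution with the final value

$$
\sigma_1|_{t=T}=m(T)^{1/3}\cos\theta .
$$

Now $\mathcal F(V,1,a\sigma_1)=O(a^2)$. Case (a) of the theorem gives exact solutions $\sigma=a\sigma_1+O(a^2)$, which proves property 1.

The twist in the normalization of proper time is

$$
m^{1/3}\Sigma=a\,m^{1/3}v^2\,\bar\eth_0\eth_0\sigma_1+O(a^2).
$$

At $t=T$ we have $v=m^{-1/3}$ and $\bar\eth_0\eth_0\cos\theta=-\cos\theta$, which gives property 2.

Since $|z''\cdot l|\le|z''|\,|z'\cdot l|$, the inequality in property 3 makes $n_0$ positive on the compact set $I\times S^2$. Then $n=n_0+O(a)$ is positive too.

Finally, (9) gives

$$
S=-ia\,\eth_0^2(v\sigma_1)+O(a^2).
$$

Suppose that the first-order news vanishes identically. Then $\eth_0^2(v\sigma_1)$ is independent of $u$. It is zero at $t=T$, so it is zero throughout. Equation (13) now gives $\sigma_1=m(T)^{1/3}\cos\theta$ for all $t$. Thus $(z'\cdot l)\cos\theta$ contains only monopole and dipole harmonics. Its quadrupole part vanishes only if the spatial part of $z'$ does, so the motion is inertial. ∎

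The allowed size of $a$ depends on $z$ and $m$, but the acceleration and the rate of mass loss need not be small.

Kerr–Schild fields of the kind used in [1,4] have no news [13]. The accelerated solutions of Corollary 1 are therefore outside that class for small $a\ne0$.

For inertial motion and any mass function, $\sigma_1=m(T)^{1/3}\cos\theta$ solves (13). The Kerr parameter then varies as $m^{-1/3}$ at first order.

### B. Arbitrary complex world line

**Corollary 2.** *Let $z(\tau)$ be any complex world line that is regular over $I$, and define $V,\sigma_0$ as in Sec. II C. For all sufficiently small $|\mu|$ there is an exact solution (1) on the whole sphere, with this $V$ and with $\sigma=\sigma_0+O(\mu)$. At $\mu=0$ it is Minkowski space with the congruence generated by $z$. Its complex mass is*

$$
\frac{\mathcal M}{v^3}=\frac{\mu}{(-z_\tau\cdot l)^3}+O(\mu^2).\tag{14}
$$

*Proof.* We have $\mathcal F(V,\mu,\sigma_0)=O(\mu)$, so case (b) applies with $\epsilon=\mu$ and $N=1$. Formula (14) follows from $v=G_\tau\tau_u$ at $\mu=0$. ∎

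A mass function is contained in the parametrization of the line. If $d\tau=m(s)^{1/3}ds$, the leading term of (14) is $\mu\,m(s)/(-z_s\cdot l)^3$. This is the expression $m/P^3$ of [3], with $P$ left complex. The accompanying correction to the congruence is what makes a real solution possible. No sign is asserted for the density in this corollary.

**Example.** Let $z=x+iay$, where $x(\tau)$ and $y(\tau)$ are real analytic for real $\tau$. Suppose that $x_\tau$ is future timelike and that $y$ is nowhere parallel to it. The implicit function theorem applied to (7) gives

$$
\sigma_0=-a\,\frac{y\cdot l}{x_\tau\cdot l}+O(a^2),\qquad \omega=\bar\eth_0\eth_0\sigma_0+O(a^2).
$$

In the instantaneous rest frame, the leading term of $\omega$ is a nonzero dipole. The two-dimensional Laplacian is conformally covariant, so its zeros are transversal in every frame. The line is therefore regular for small $a\neq0$.

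The position, the spin direction and the spin length can thus all be prescribed as functions of time. In particular, Corollary 2 applies to the holomorphic version of the circular orbit considered in [4],

$$
z=(\tau,\ b\cos\Omega\tau,\ b\sin\Omega\tau,\ ia),\qquad |b\Omega|<1,
$$

for small $a\ne0$.

### C. Finite mass and finite spin

Take $z=e^\tau(1,0,0,ib)$, with any real $b\ne0$. Then

$$
\sigma_0=\arctan(b\cos\theta),\qquad V_0=e^u\sqrt{1+b^2\cos^2\theta},\qquad
\omega=-\frac{b(1+b^2)\cos\theta}{(1+b^2\cos^2\theta)^2}.
$$

Here $S=0$ and $\tau_u=1$, so (5) holds for every $\mu$, with $n=3\mu$. This solution belongs to the known axisymmetric Kerr–Schild class [6,7]. Its twist satisfies (8).

**Corollary 3.** *For any $b\neq0$, any $\mu>0$ and any smooth real function $V_1$ on $I\times S^2$, there is an exact solution with $V=V_0+\epsilon V_1$ and positive density, for all sufficiently small $|\epsilon|$.*

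*Proof.* Apply case (b) with $\rho_\epsilon=\sigma_0$ and $N=1$. The density is $3\mu+O(\epsilon)$. ∎

These radiating Kerr-like solutions thus admit deformations by an arbitrary function of three variables, whatever the ratio of spin to mass.

## V. Conclusion

A spinning source can move arbitrarily within the class of exact, algebraically special null radiation fields. This holds for any Kinnersley rocket with small spin, and for any regular complex world line with small mass. The retarded-time construction of [3,4] survives as the leading approximation. The field equations then require a correction of the congruence, and for accelerated rockets this correction carries gravitational waves.

The solutions are obtained by a convergent iteration and are not given in closed form. They cover compact intervals of retarded time, and no junction to a stationary Kerr field is claimed. Arbitrary motion with both spin and mass large remains open, as does the charged case.

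## Appendix A: Basic relations

On quantities of spin weight $s$,

$$
\eth f=P_0^{1-s}\,\partial(P_0^sf),\qquad \bar\eth f=P_0^{1+s}\,\bar\partial(P_0^{-s}f).
$$

The operators $\eth_0,\bar\eth_0$ are the case $L=0$. Since $P_0$ is independent of $u$ and is linear in each of $\zeta,\bar\zeta$,

$$
\eth^2V=P_0\,\partial^2(P_0V),\qquad \eth^2\bar\eth^2V=P_0^3\,\partial^2\bar\partial^2(P_0V).\tag{A1}
$$

Direct differentiation gives

$$
\partial_u\eth=(\eth-A_u)\,\partial_u,\qquad [\bar\eth,\eth]=-2i\omega\,\partial_u+s .\tag{A2}
$$

Applied to $\tau$, the first relation gives $\eth\tau_u=A_u\tau_u$. For a real scalar $f$, the second gives $\mathrm{Im}\,\eth\bar\eth f=\omega f_u$.

If $u$ is periodic, integration with the measure $du\,d\Omega$ obeys

$$
\int g\,\eth f=-\int f\,(\eth-A_u)g .\tag{A3}
$$

## Appendix B: Proof of the theorem

We work on $S^1\times S^2$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$, and let $\|\cdot\|_j$ be the Sobolev norms. Put

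$$
\Lambda=(1-\partial_u^2)^{1/2},\qquad \mathcal H=\partial_u\Lambda^{-1}.
$$

We use the usual pseudodifferential calculus in $u$, with the point of the sphere as a parameter. Commuting an operator of order $s$ with $\eth$ or $\bar\eth$ gives another of order $s$. Commuting it with a smooth function gives one of order $s-1$.

The multiplier $\mathcal H$ is borrowed from Kaplan's treatment of parabolic equations [14]. The elliptic regularization below follows Kohn and Nirenberg [15].

### 1. The basic estimate

Consider

$$
\mathcal L=\mathcal P-w\,\partial_u-\partial_u\gamma^2\partial_u+\nu\,\partial_u^4,\qquad 0\le\nu\le1,\tag{B1}
$$

where $\mathcal P$ is horizontal, $\mathrm{Re}\,c_{22}>0$, and $\gamma=\gamma(u)$ is real. Assume everywhere either

- (a) $w>0$ and $\gamma=0$; or
- (b) $\omega^2+|\eth\omega|^2+\gamma^2>0$.

For smooth real $f$ define

$$
X=\|f\|+\|\eth f\|,\qquad |f|=X+\|\eth^2f\|+\|\Lambda^{1/2}f\|+\|\gamma f_u\|,
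$$

and let $|\cdot|_*$ be the dual norm.

**Lemma 1.** *One has $|f|\le C(|\mathcal Lf|_*+\|f\|)$. In case (b), also*

$$
|f|^2\le C\big(\langle\mathcal Lf,f\rangle+\|f\|^2\big).
$$

*The constants are independent of $\nu$. They depend only on the positive lower bounds above and on finitely many derivatives of $A$ and of the coefficients.*

*Proof.* Put $g=\eth f$. By (A2) and (A3),

$$
\|\bar\eth g\|^2-\|\eth g\|^2=2\,\mathrm{Im}\!\int\omega\,\bar g\,g_u+O\big(\|g\|(\|g\|+\|\eth g\|+\|\bar\eth g\|)\big).
$$

Since $g_u=(\eth-A_u)f_u$, the integral equals $-\int f_u\,\eth(\omega\bar g)$. Its imaginary part is $\mathrm{Im}\,B(f)-\|\omega f_u\|^2$, where

$$
B(f)=\int f_u\,\bar\eth\omega\;\eth f .
$$

Hence

$$
\|\omega f_u\|^2\le\|\bar\eth\eth f\|^2\le C\big(\|\eth^2f\|^2+X^2+|B(f)|\big).\tag{B2}
$$

Integration by parts also gives

$$
X^2\le C\big(|\langle f,\bar\eth\eth f\rangle|+\|f\|^2\big),\tag{B3}
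$$

$$
\langle\mathcal Lf,f\rangle\ge c\,\|\eth^2f\|^2+\|\gamma f_u\|^2-CX^2,\qquad c>0.\tag{B4}
$$

The last term of (B4) will be absorbed by means of

$$
X\le\eta\,|f|+C_\eta\|f\|\qquad\text{for every }\eta>0 .\tag{B5}
$$

To prove (B5), apply (B2) to $h=\Lambda^{-1/3}f$. The commutator rules give

$$
|B(h)|\le\|\Lambda^{-1/3}h_u\|\;\|\Lambda^{1/3}(\bar\eth\omega\,\eth h)\|\le C\|\Lambda^{1/3}f\|\,X,
$$

and therefore

$$
\|\Lambda^{-1/3}\bar\eth\eth f\|\le C\big(\|\eth^2f\|+X+\|\Lambda^{1/3}f\|\big)\le C|f| .
$$

By (B3), $X^2\le C\|\Lambda^{1/3}f\|\,|f|$. Interpolating $\|\Lambda^{1/3}f\|$ between $\|f\|$ and $\|\Lambda^{1/2}f\|$ proves (B5).

*Case (a).* Gårding's inequality on the circle gives

$$
\langle wf_u,\mathcal Hf\rangle\ge c\|\Lambda^{1/2}f\|^2-C\|f\|^2 .
$$

Moreover,

$$
\langle\partial_u^4f,\mathcal Hf\rangle=0,\qquad |\langle\mathcal Pf,\mathcal Hf\rangle|\le C(\|\eth^2f\|+X)^2,\qquad |\mathcal Hf|\le C|f| .
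$$

For a small fixed $\kappa>0$, these relations and (B4) yield

$$
\langle\mathcal Lf,\,f-\kappa\mathcal Hf\rangle\ge c|f|^2-CX^2 .
$$

Now use (B5).

*Case (b).* Put $D=\omega^2+|\eth\omega|^2+\gamma^2$. Any smooth $b$ can be written as

$$
b=\eth(b_1\omega)+b_2\,\omega+b_3\,\gamma,
$$

with

$$
b_1=b\,\bar\eth\omega/D,\qquad b_2=b\omega/D-\eth b_1,\qquad b_3=b\gamma/D .
$$

By (A2) and (A3), for any $h$ of the appropriate spin weight,

$$
\int b\,f_uh=-\int b_1\omega\,\big[(\eth f)_u\,h+f_u\,\eth h\big]+\int(b_2\omega+b_3\gamma)f_u\,h .\tag{B6}
$$

Set $Y=\|\omega f_u\|+\|\gamma f_u\|$. First take $b=\bar\eth\omega$ and $h=\eth f$. The first term in brackets is $\tfrac12\partial_u(\eth f)^2$, so

$$
|B(f)|\le C\big(X^2+Y(\|\eth^2f\|+X)\big).
$$

Substitution in (B2) gives

$$
Y\le C\big(\|\eth^2f\|+\|\gamma f_u\|+X\big).
$$

Next take $b=1$ and $h=\mathcal Hf$ in (B6), and integrate the first term by parts in $u$. Since $\|\eth h\|\le CX$ and $\|\omega h_u\|\le Y+C\|f\|$,

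$$
\|\Lambda^{1/2}f\|^2\le\|f\|^2+\langle f_u,\mathcal Hf\rangle\le CX(X+Y).
$$

Thus $|f|\le C(\|\eth^2f\|+\|\gamma f_u\|+X)$. Equations (B4) and (B5) complete the proof. ∎

### 2. Closing the interval

Embed $I$ in a long circle. Extend $V_0$ so that $V_0-u$ is periodic and $\partial_uV_0>0$. In case (a), extend $\rho_0$ by zero. In case (b), extend the data smoothly, keeping them analytic near $I\times S^2$.

Extend $V_\epsilon-V_0$ and $\rho_\epsilon-\rho_0$ by a continuous linear extension operator $E$ [16]. Write $\mathcal F_\epsilon(\sigma)=\mathcal F(V_\epsilon,\mu_\epsilon,\sigma)$, which is now defined on $S^1\times S^2$.

We construct a fixed linear operator $\mathcal O$ such that $\mathcal Of=0$ on $I\times S^2$ for all $f$, and such that

$$
\mathcal L_0=\mathcal F_0'(\rho_0)+\mathcal O\quad\text{is injective on }H^4 .\tag{B7}
$$

*Case (a).* Here $A=0$, so $\mathcal P$ acts on each sphere separately and is bounded below by some $-C$. Let $w_0>0$ be the value of $w$ at the base solution. For a large constant $Q$, choose a positive periodic function $\beta(u)$ equal to $e^{Qu}$ on $I$. Set

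$$
\mathcal O=\tfrac12(Q-\beta_u/\beta)\,w_0 .
$$

This vanishes on $I$, and

$$
\langle\mathcal L_0f,\beta f\rangle\ge\int\beta f^2\big(\tfrac12Qw_0+\tfrac12\partial_uw_0-C\big).
$$

For large $Q$ this proves (B7).

*Case (b).* Choose a smooth $\gamma(u)$ that vanishes exactly on $I$, and put

$$
\mathcal L_1=\mathcal F_0'(\rho_0)-\partial_u\gamma^2\partial_u .
$$

Let $\mathcal V$ be the completion of the smooth functions in $|\cdot|$. Its norm is equivalent to a Hilbert norm. It controls $\|\Lambda^{1/2}f\|$ and $\|\Lambda^{-1}\eth_0f\|$, so $\mathcal V$ embeds compactly in $L^2$.

The form $\langle\mathcal L_1f,g\rangle$ is bounded on $\mathcal V$. By Lemma 1, the Lax–Milgram theorem and the Fredholm alternative, the kernels $K$ of $\mathcal L_1$ and $K^*$ of its adjoint have the same finite dimension.

No nonzero element $f$ of either kernel is supported in $I\times S^2$. Indeed, $\gamma$ vanishes to infinite order on $I$. Such an $f$ would therefore solve $\mathcal F_0'(\rho_0)f=0$, or its adjoint, in a connected neighborhood of $I\times S^2$ where the coefficients are analytic.

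We apply Bony's form of Holmgren's theorem ([17], Sec. 8.6). For a distribution solution of an analytic equation, it states that the smooth functions vanishing on the characteristic set, and all their iterated Poisson brackets, vanish on the normals to the support.

Here the characteristic set is the common zero set of the symbols of $\eth$ and $\bar\eth$. The brackets include the symbols of $\omega\,\partial_u$ and $(\eth\omega+\omega A_u)\,\partial_u$. By (8), all these symbols have no common nonzero covector. The support thus has no normals, and so has no boundary in the neighborhood. Since $f$ vanishes on an open subset, $f=0$.

We can therefore choose smooth functions $\varphi_i$ and $\psi_i$, supported outside $I\times S^2$, that are dual to bases of $K$ and $K^*$ respectively. Set

$$
\mathcal Rf=\sum_i\langle f,\varphi_i\rangle\,\psi_i,\qquad \mathcal O=-\partial_u\gamma^2\partial_u+\mathcal R .
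$$

If $\mathcal L_0f=0$, pairing with $K^*$ gives $\langle f,\varphi_i\rangle=0$ for all $i$. Then $f\in K$, and hence $f=0$. This proves (B7).

### 3. Higher derivatives

Now let

$$
\mathcal L=\mathcal F_\epsilon'(\sigma)+\mathcal O+\nu\,\partial_u^4 .
$$

For $(\epsilon,\sigma)$ near $(0,\rho_0)$ in a fixed finite norm, this has the form (B1), apart from the smoothing term $\mathcal R$. That term is bounded from $L^2$ to every $H^j$ and does not affect the estimates.

**Lemma 2.** *There are an integer $d\ge4$ and a neighborhood of $(0,\rho_0)$ in which, for all $j\ge d$ and $0\le\nu\le1$,*

$$
\|f\|_j\le C_j\Big(\|\mathcal Lf\|_j+(1+\|\sigma\|_{j+d})\,\|f\|_d\Big).\tag{B8}
$$

*Proof.* Write $f_j=\partial_u^jf$. Repeated use of (A2) gives

$$
\partial_u^j(\mathcal P-w\partial_u)f=(\mathcal P-w\partial_u+\mathcal K_j)f_j+\sum_{i=1}^j\mathcal P_{ji}\,f_{j-i}.
$$

The operators $\mathcal K_j$ and $\mathcal P_{ji}$ are horizontal, and $\mathcal K_j$ has $c_{22}=0$. The coefficients of $\mathcal K_j$ involve a number of derivatives of $\sigma$ bounded independently of $j$. In $\mathcal P_{ji}$, a further $i$ derivatives have fallen on the coefficients.

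Lemma 1 applies to the operator with $\mathcal K_j$ added, because $c_{22}$, $w$ and $\gamma$ are unchanged. Its constant depends on $j$, but the neighborhood does not.

For $i\le4$ we have $|\mathcal P_{ji}f_{j-i}|_*\le C_j|f_{j-i}|$. For $i\ge5$, at most $j-1$ derivatives fall on $f$. Moser's product and composition inequalities then give, for a fixed sufficiently large $d$,

$$
\|\mathcal P_{ji}f_{j-i}\|\le C_j\big(\|f\|_{j-1}+(1+\|\sigma\|_{j+d})\|f\|_d\big).
$$

The commutator with $\partial_u\gamma^2\partial_u$ consists of $j\,\partial_u(2\gamma\gamma_uf_j)$ and terms containing only $f_i$ with $i\le j$. Its dual norm is at most $C_j(\|f_j\|+\|f\|_{j-1})$. The term $\nu\partial_u^4$ commutes with $\partial_u$.

Apply Lemma 1 to $f_j$, and absorb $\|f_j\|$ by

$$
\|f_j\|\le\eta\|\Lambda^{1/2}f_j\|+C_\eta\|f\| .
$$

Induction on $j$ gives

$$
|f_j|\le C_jZ_j,\qquad Z_j=\|\mathcal Lf\|_j+\|f\|_{j-1}+(1+\|\sigma\|_{j+d})\|f\|_d .
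$$

The operator $\mathcal L+(1-\nu)\partial_u^4$ is uniformly elliptic. The elliptic estimate, with the same product inequalities, yields

$$
\|f\|_j\le C_j\big(Z_j+\|\partial_u^4f\|_{j-4}\big).
$$

Expansion in Fourier modes and spherical harmonics shows that

$$
\|\partial_u^4f\|_{j-4}\le\eta\|f\|_j+C_\eta\|f_j\| .
$$

Thus $\|f\|_j\le C_jZ_j$. Interpolation removes $\|f\|_{j-1}$ and proves (B8). ∎

### 4. Inversion

After shrinking the neighborhood and the range of $\nu$, we have

$$
\|f\|_d\le C\|\mathcal Lf\|_{d+1}.\tag{B9}
$$

Otherwise there would be parameters $(\epsilon_n,\sigma_n,\nu_n)\to(0,\rho_0,0)$ and functions with $\|f_n\|_d=1$ and $\|\mathcal L_nf_n\|_{d+1}\to0$. By (B8), the $f_n$ would be bounded in $H^{d+1}$. A subsequence would converge in $H^d$ to a nonzero solution of $\mathcal L_0f=0$, contradicting (B7).

For $\nu>0$, the operator $\mathcal L$ is elliptic with a real scalar principal symbol, so it has index zero. By (B9) it is bijective on smooth functions. The estimates are uniform in $\nu$, so we may let $\nu\to0$. It follows that $\mathcal F_\epsilon'(\sigma)+\mathcal O$ is bijective, and its inverse satisfies the tame estimates

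$$
\|f\|_j\le C_j\Big(\|h\|_j+(1+\|\sigma\|_{j+d})\|h\|_{d+1}\Big),\qquad h=(\mathcal F_\epsilon'(\sigma)+\mathcal O)f .
$$

These estimates and the resolvent identity show that the inverse is continuous in $(\epsilon,\sigma,h)$. A continuous tame family of inverses of a smooth tame family is itself smooth tame ([18], Part II, Sec. 3.1).

Hamilton's Nash–Moser theorem ([18], Part III, Theorem 1.1.1) states that a smooth tame map of tame Fréchet spaces has a smooth local inverse if its derivative has a smooth tame inverse throughout a neighborhood. Apply it to

$$
(\epsilon,\chi)\longmapsto\big(\epsilon,\ \mathcal F_\epsilon(\rho_\epsilon+\chi)-\mathcal F_\epsilon(\rho_\epsilon)+\mathcal O\chi\big).
$$

We obtain a smooth local inverse $\chi=\Psi(\epsilon,h)$, with $\Psi(\epsilon,0)=0$. Take

$$
h_\epsilon=-E\big(\mathcal F_\epsilon(\rho_\epsilon)|_{I\times S^2}\big)=O(\epsilon^N),\qquad
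\sigma_\epsilon=\rho_\epsilon+\Psi(\epsilon,h_\epsilon).
$$

Then $\sigma_\epsilon=\rho_\epsilon+O(\epsilon^N)$. On $I\times S^2$ the term $\mathcal O\chi$ vanishes and $h_\epsilon=-\mathcal F_\epsilon(\rho_\epsilon)$. Hence $\mathcal F_\epsilon(\sigma_\epsilon)=0$ there, and the theorem is proved. ∎
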